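# QUASITRIANGULAR BICROSSPRODUCTS AND HOPF ALGEBRAS WHOSE QUANTUM DOUBLE IS A BICROSSPRODUCT

Claude

*Autonomous unpublished manuscript*

**ABSTRACT** Let $X=GM$ be a factorisation of a finite group. We find, in closed form, all quasitriangular structures on the associated bicrossproduct Hopf algebras, with arbitrary cocycles and over any field. Without cocycles, one exists if and only if $M$ has two commuting normal complements in $X$. We then determine all finite-dimensional Hopf algebras $H$ whose quantum double is a bicrossproduct. By a theorem of Beggs and Majid, these include the bicrossproducts themselves. We show that the converse of that theorem holds modulo central grouplike elements, and holds outright when the groups of central grouplikes of $H$ and $H^*$ have coprime orders. For every prime $p$ we give a counterexample in which both groups have order $p$.

## 1 INTRODUCTION

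Beggs and Majid [2] proved that the quantum double of the bicrossproduct $kM\,\triangleright\!\!\blacktriangleleft\,k(G)$ of a finite group factorisation is again such a bicrossproduct. They concluded that bicrossproducts can be quasitriangular. This leaves two questions. Which bicrossproducts are quasitriangular, and for which Hopf algebras $H$ is $D(H)$ a bicrossproduct? We answer both over an arbitrary field, and the first also in the presence of cocycles.

We recall what is known, mostly over algebraically closed fields of characteristic zero. Lu, Yan and Zhu [6] found the quasitriangular structures with non-negative coefficients on bicrossproducts. Naidu, Nikshych and Witherspoon [9] described the fusion subcategories for a twisted double by two commuting normal subgroups and a twisted bicharacter; see [1] for doubles of group schemes. Natale [10] deduced that a quasitriangular cocycle bicrossproduct gives rise to such a triple. She used this to exclude almost simple groups, and suggested it as an approach to the general classification. Nikshych [12] determined which triples give braidings when the 3-cocycle on $X$ is trivial, which covers bicrossproducts without cocycles, and noted that the twisted case requires a generalisation. With cocycles there are results for extensions by a group of order two [15], and necessary conditions in general [14]. In the other direction, Burciu [3] showed that the double of a cocycle bicrossproduct is a cocycle bicrossproduct. We know of no earlier work on the converse of the theorem in [2].

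In Section 2 we classify the quasitriangular structures on every cocycle bicrossproduct (Theorem 2.2). The idea of indexing them by triples comes from [9], [10] and [12]. Our proof, however, is a direct computation which needs no semisimplicity and gives a formula. In Section 3 we specialise to trivial cocycles, where the existence of a quasitriangular structure turns out to be a property of the pair $M\subseteq X$ alone.

In Section 4 we give a necessary and sufficient condition for $D(H)$ to be a bicrossproduct (Theorem 4.2). The theorem of [2] is a special case. In Section 5 we ask whether such an $H$ must itself be a bicrossproduct. Theorem 5.2 proves this modulo central grouplikes, and exactly under a coprimality condition. Theorem 5.3 shows that the condition cannot be dropped at any prime. It exhibits bicrossproducts which are quantum doubles but are not doubles of bicrossproducts, so the construction of [2] does not account for all of them.

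## Preliminaries

The field $k$ is arbitrary, groups are finite and Hopf algebras are finite-dimensional. Our conventions are those of [2] and [7]. Thus $X=GM$ with $G\cap M=\{e\}$, and $su=(s\triangleright u)(s\triangleleft u)$ for $s\in M$, $u\in G$. We write $a^z=z^{-1}az$. We also use the product of the dressing group $G\times M^{\rm op}$ of [2], transported to $X$:
$$(us)\circ(vt)=uvts,\qquad\text{so that}\qquad (us)\circ b=(us)(s^{-1}bs).\tag{1}$$

A *cocycle bicrossproduct* $E$ has basis $\bar s\delta_u$, where the $\delta_u$ are the usual idempotents of the function algebra $k(G)\subseteq E$, and
$$\bar s\delta_u=\delta_{s\triangleright u}\bar s,\qquad \bar s\,\bar t\,\delta_u=\sigma(s,t;u)\,\overline{st}\,\delta_u,\qquad \epsilon(\bar s\delta_u)=\delta_{u,e},$$
$$\Delta(\bar s\delta_u)=\sum_{xy=u}\tau(s;x,y)\,\bar s\delta_x\otimes\overline{s\triangleleft x}\,\delta_y .$$
Here $\sigma,\tau$ take values in $k^*$, equal $1$ when any argument is $e$, and obey the cocycle conditions which make $E$ a Hopf algebra. All extensions of $kM$ by $k(G)$ have this form [8]. The projection $\Pi:E\to kM$ is $\bar s\delta_u\mapsto\delta_{u,e}s$. Its left and right coinvariants both equal $k(G)$.

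A *bicrossproduct* means a Hopf algebra isomorphic to some $E$ with $\sigma=\tau=1$. This class is closed under duals [7]. It is also closed under opposites, by the map $\bar s\delta_u\mapsto\overline{s^{-1}}\delta_{s\triangleright u}$.

The *first and second legs* of a quasitriangular structure $\mathcal R$ on $E$ are the smallest subspaces $H',H$ with $\mathcal R\in H'\otimes H$. Radford [13] showed the following. The legs are Hopf subalgebras with $H'\cong H^{*\rm op}$. The product $HH'=H'H$ is a Hopf subalgebra, and it is a quotient of $D(H)$. In $D(H)$ itself, the canonical structure has legs $H^{*\rm op}$ and $H$.

We write $Z(H)$ for the group of central grouplike elements of $H$. For a subgroup $C\subseteq Z(H)$, $H/\!/C$ is the quotient by the ideal generated by the elements $c-1$. A $k^*$-valued bicharacter of two groups is *nondegenerate* if both of its kernels are trivial. The groups are then abelian, each is the character group of the other, and their common order is invertible in $k$.

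## 2 Quasitriangular structures on cocycle bicrossproducts

Throughout the paper, elements $a,l\in X$ are factorised as
$$a=xt^{-1},\qquad l=zs,\qquad x,z\in G,\quad s,t\in M,$$
and likewise with subscripts. We put $y=t^{-1}\triangleright z$. Every element of $E\otimes E$ is uniquely of the form
$$\mathcal R=\sum_{a,l\in X}\rho(a,l)\ \bar s\delta_x\otimes\delta_z\bar t.\tag{2}$$
We collect its terms in two ways, by setting
$$P_{a,z}=\sum_{s\in M}\rho(a,zs)\,\bar s\delta_x,\qquad Q_{l,x}=\sum_{t\in M}\rho(xt^{-1},l)\,\delta_z\bar t,\qquad P_a=P_{a,e},\qquad Q_l=Q_{l,e}.$$
Two combinations of the cocycles will occur. For $m\in M$ let
$$\mu_m(a,l)=\frac{\tau(m;z,s\triangleright x)\ \sigma(m\triangleleft z,s;x)\ \sigma(m,t;y)}{\tau(m;x,y)\ \sigma((m\triangleleft z)sm^{-1},m;x)\ \sigma(mt(m\triangleleft x)^{-1},m\triangleleft x;y)}.$$
Let $\kappa(a;z_1,z_2)=\tau(t;v_1,v_2)$, where $v_1=t^{-1}\triangleright z_1$ and $v_1v_2=t^{-1}\triangleright(z_1z_2)$. Note that $\kappa=1$ if $z_1$ or $z_2$ is $e$.

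**Lemma 2.1** *The element (2) is a quasitriangular structure if and only if the following hold for all values of the variables.*

- (R0) $\rho(a,l)=0$ *unless* $alM=laM$.
- (R1) $\rho(mam^{-1},mlm^{-1})=\mu_m(a,l)\,\rho(a,l)$.
- (R2) $P_{a',z_2}P_{a,z_1}=\delta_{a',a^{z_1}}\,\kappa(a;z_1,z_2)\,P_{a,z_1z_2}$.
- (R3) $Q_{l,x_1}Q_{l',x_2}=\delta_{l',l^{x_1}}\,\tau(s;x_1,x_2)\,Q_{l,x_1x_2}$.
- (R4) $\sum_{a\in xM}P_a=\delta_x$ *and* $\sum_{l\in zM}Q_l=\delta_z$.

**Proof** The product $\mathcal R\Delta(\delta_u)$ retains the terms of (2) with $xy=u$. The product $\Delta^{\rm op}(\delta_u)\mathcal R$ retains those with $z(s\triangleright x)=u$. Since $al\in xyM$ and $la\in z(s\triangleright x)M$, equality for all $u$ is (R0).

Next, we have
$$mam^{-1}=(m\triangleright x)\big(mt(m\triangleleft x)^{-1}\big)^{-1},\qquad mlm^{-1}=(m\triangleright z)\big((m\triangleleft z)sm^{-1}\big).$$
Multiply the basis element indexed by $(a,l)$ on the left by $\Delta^{\rm op}(\bar m)$. Multiply the one indexed by $(mam^{-1},mlm^{-1})$ on the right by $\Delta(\bar m)$. Both results are multiples of $\overline{(m\triangleleft z)s}\,\delta_x\otimes\overline{mt}\,\delta_y$, and the two scalars are the numerator and denominator of $\mu_m(a,l)$. So $\Delta^{\rm op}(\bar m)\mathcal R=\mathcal R\Delta(\bar m)$ is (R1).

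Now assume (R0). With $a'=x't'^{-1}$ we have
$$\mathcal R_{13}\mathcal R_{12}=\sum P_{a',z_2}P_{a,z_1}\otimes\delta_{z_1}\bar t\otimes\delta_{z_2}\bar t',$$
$$({\rm id}\otimes\Delta)\mathcal R=\sum\kappa(a;z_1,z_2)\,P_{a,z_1z_2}\otimes\delta_{z_1}\bar t\otimes\delta_{z_2}\overline{t\triangleleft v_1}.$$
Put $w=z_1^{-1}xv_1$, so that $a^{z_1}=w(t\triangleleft v_1)^{-1}$. By (R0), $P_{a,z_1}\in\delta_wE\delta_x$, so only $x'=w$ contributes to the first sum. Comparing the coefficients of the last two tensor factors, and multiplying them on the right by $\delta_x$, gives (R2).

Similarly, with $w=x_1^{-1}z(s\triangleright x_1)$, we have $l^{x_1}=w(s\triangleleft x_1)$ and $Q_{l,x_1}\in\delta_zE\delta_w$. The same comparison shows that $(\Delta\otimes{\rm id})\mathcal R=\mathcal R_{13}\mathcal R_{23}$ is (R3).

Finally, (R4) says that $({\rm id}\otimes\epsilon)\mathcal R=(\epsilon\otimes{\rm id})\mathcal R=1$. Given the coproduct identities, this is equivalent to invertibility of $\mathcal R$. $\square$

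Let $K,L$ be normal subgroups of $X$ which centralise each other and satisfy $KM=LM=X$. By (1) they are closed under $\circ$. Put $A=K\cap M$ and $A'=L\cap M$. We consider functions $B:K\times L\to k^*$ such that

- (B1) $B(mam^{-1},mlm^{-1})=\mu_m(a,l)\,B(a,l)$ for $m\in M$;
- (B2) $\kappa(a;z_1,z_2)\,B(a,l_1\circ l_2)=\sigma(s_2,s_1;x)\,B(a,l_1)\,B(a^{z_1},l_2)$;
- (B3) $\tau(s;x_1,x_2)\,B(a_1\circ a_2,l)=\sigma(t_1,t_2;(t_1t_2)^{-1}\triangleright z)\,B(a_1,l)\,B(a_2,l^{x_1})$.

These conditions imply that $B(a,e)=B(e,l)=1$ and that $B$ restricts to a bicharacter on $A\times A'$. We call $(K,L,B)$ *admissible* if this restriction is nondegenerate.

**Theorem 2.2** *For any field and any cocycles, the quasitriangular structures on $E$ are in bijection with the admissible triples. The structure corresponding to $(K,L,B)$ is*
$$\mathcal R=\frac1{|K\cap M|}\sum_{xt^{-1}\in K}\ \sum_{zs\in L}B(xt^{-1},zs)\ \bar s\delta_x\otimes\delta_z\bar t .$$

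**Proof** Let $\mathcal R$ be a quasitriangular structure, written as in (2). The elements $Q$ obey relations of the same shape as the elements $P$, with products reversed. Hence each step below has a mirror image for $Q$.

*Step 1: the restriction of $\rho$ to $M\times M$.* This is the familiar case of a group algebra, cf. [4]. Since $(\Pi\otimes\Pi)\mathcal R$ is a quasitriangular structure on $kM$, the map $\delta_r\mapsto\sum_{s\in M}\rho(r,s)s$ is a Hopf algebra map $k(M^{\rm op})\to kM$. It induces an isomorphism $k(A^{\rm op})\cong kA'$ for some subgroups $A,A'$ of $M$, of the same order $d$.

Thus $kA'$ has a basis of orthogonal idempotents. So $d$ is invertible in $k$, and these idempotents are the elements $d^{-1}\sum_s\chi(s)s$, where $\chi$ runs over the characters of $A'$. Compatibility with the coproducts makes the resulting bijection between $A$ and these characters multiplicative. Hence $\rho|_{M\times M}$ vanishes off $A\times A'$, and on $A\times A'$ it equals $d^{-1}B_0$ for a nondegenerate bicharacter $B_0$.

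*Step 2: the idempotents.* Put $K=\{a: P_a\ne0\}$ and $L=\{l: Q_l\ne0\}$. By Step 1, $K\cap M=A$ and $L\cap M=A'$. By (R2) and (R3),
$$P_{a,z}=P_{a,z}P_a,\qquad Q_{l,x}=Q_lQ_{l,x}.\tag{3}$$
So $\rho$ vanishes off $K\times L$.

Fix $x\in G$. Let $T_x$ be the algebra spanned by the elements $\bar\beta\delta_x$ with $\beta\in A'$ and $\beta\triangleright x=x$. It has dimension at most $d$. By (R0), (R2) and (R4), the $P_a$ with $a\in K\cap xM$ are nonzero orthogonal idempotents of $T_x$ with sum $\delta_x$.

For $\beta\in A'$, the identity $Q_{\beta,x}=Q_\beta Q_{\beta,x}$ takes place in $\delta_eE\cong kM$. There $\alpha Q_\beta=B_0(\alpha,\beta)Q_\beta$ for $\alpha\in A$. It follows that
$$\rho(a\alpha,\beta)=B_0(\alpha,\beta)\,\rho(a,\beta),$$
and so $KA=K$. The nonempty set $K\cap xM$ therefore has at least $d$ elements. Consequently it is a single coset of $A$, $\dim T_x=d$, and the corresponding $P_a$ form a basis of $T_x$. In particular $KM=X$ and $T_xP_a=kP_a$.

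The trace of multiplication by $P_a$ on $T_x$ is $1$. Computed in the basis $\bar\beta\delta_x$, it is $d\rho(a,e)$. Hence $\rho(a,e)=d^{-1}$ for $a\in K$. In the mirror image, each $L\cap zM$ is a single coset of $A'$, and $\rho(e,l)=d^{-1}$ for $l\in L$.

*Step 3: the support of $\rho$.* Put $B=d\rho$, and take $a\in K$ and $l=zs\in L$. As $L\cap zM=lA'$, we have $P_{a,z}\in\bar sT_x$. By (3), $P_{a,z}$ is a multiple of $\bar sP_a$. Comparing the coefficients of $\bar s\delta_x$, and doing the same for $Q$, gives
$$P_{a,z}=B(a,l)\,\bar sP_a,\qquad Q_{l,x}=B(a,l)\,Q_l\bar t.\tag{4}$$
By (R2), $P_{a^z,z^{-1}}P_{a,z}$ is a nonzero multiple of $P_a$. Hence $B(a,l)\ne0$ and $a^z\in K$. So $K$, and likewise $L$, is stable under conjugation by $G$. By (R1) both sets are also stable under conjugation by $M$.

*Step 4: the group structure.* Taking $l\in M$, respectively $a\in M$, in (R1) gives
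$$\bar mP_a=P_{mam^{-1}}\bar m,\qquad \bar mQ_l=Q_{mlm^{-1}}\bar m .$$
For $a\in K$ and $l\in L$ we therefore obtain, from (R2) and (4),
$$0\ne P_{a,z}=P_{a^z}P_{a,z}=B(a,l)\,P_{a^z}P_{sas^{-1}}\,\bar s .$$
The idempotents $P$ are orthogonal, so $a^z=sas^{-1}$. That is, $a$ commutes with $l$. For $l_1,l_2\in L$ it follows that
$$P_{a^{z_1},z_2}P_{a,z_1}=B(a,l_1)\,B(a^{z_1},l_2)\,\sigma(s_2,s_1;x)\ \overline{s_2s_1}\,P_a .$$
Compare the coefficient of $\overline{s_2s_1}\,\delta_x$ here with that given by (R2). We find that $l_1\circ l_2\in L$ and that (B2) holds. In the same way, (R3) shows that $K$ is closed under $\circ$ and that (B3) holds.

By (1) and conjugation invariance, $K$ and $L$ are closed under multiplication, so they are normal subgroups. Condition (B1) is (R1). Thus $(K,L,B)$ is admissible. It is determined by $\mathcal R$, because $K\times L$ is the support of $\rho$.

*Step 5: the converse.* Let $(K,L,B)$ be admissible and put $d=|A|$. Let $\rho=d^{-1}B$ on $K\times L$ and $\rho=0$ elsewhere. Then (R0) and (R1) are immediate.

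Take $a_1=\alpha\in A$ in (B3), and $l_1=\beta\in A'$ in (B2). This gives, for $b\in K$ and $l\in L$,
$$B(b\alpha,l)=c\,B(\alpha,l)\,B(b,l),\qquad B(b,l\beta)=c'\,B(b,\beta)\,B(b,l).\tag{5}$$
Here $c$ depends on $l$ only through $lM$, and $c=1$ if $l\in M$ or $\alpha=e$. Similarly $c'$ depends on $b$ only through $bM$, and $c'=1$ if $b\in M$ or $\beta=e$.

By (5) and nondegeneracy, the sum of $B(\alpha,l)$ over any coset of $A'$ in $L$ is $d\,\delta_{\alpha,e}$. The sum of $B(b,\beta)$ over any coset of $A$ in $K$ is $d\,\delta_{\beta,e}$. These two statements give (R4).

Both sides of (R2) vanish unless $a\in K$ and $a'=a^{z_1}\alpha$ with $\alpha\in A$. In that case the coefficient of $\bar s\delta_x$ on the left is
$$d^{-2}\sum\sigma(s_2,s_1;x)\,B(a,l_1)\,B(a^{z_1}\alpha,l_2),$$
summed over $l_i\in L\cap z_iM$ with $l_1\circ l_2=l$, where $l=z_1z_2s$. If $l\notin L$ the sum is empty, and the coefficient on the right is also zero. Otherwise $l_2$ runs once over the coset $L\cap z_2M$. By (5) and (B2), the coefficient is then
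$$d^{-2}\,c\,\kappa(a;z_1,z_2)\,B(a,l)\sum_{l_2}B(\alpha,l_2)=\delta_{\alpha,e}\,\kappa(a;z_1,z_2)\,\rho(a,l),$$
as required. The proof of (R3) is the mirror image, using (B3) and the second identity in (5). $\square$

As a first consequence we obtain the main theorem of [10], now over any field and without the classification of finite simple groups.

**Corollary 2.3** *If $X$ is almost simple and $M\ne X$, then $E$ is not quasitriangular.*

**Proof** The groups $K,L$ of an admissible triple would both be nontrivial, so both would contain the socle of $X$. Since they centralise each other, the socle would be abelian. $\square$

## 3 Bicrossproducts without cocycles

From now on $\sigma=\tau=1$. We identify $s\in M$ with $\bar s\in E$. Over an algebraically closed field of characteristic zero, the following parametrisation is due to Nikshych [12].

**Proposition 3.1** *Conditions (B1)–(B3) hold if and only if $B$ is a bicharacter invariant under simultaneous conjugation by $X$.*

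**Proof** Condition (B1) is invariance under $M$. Assume it. Since $a^{z_1}=s_1as_1^{-1}$, we have $B(a^{z_1},l_2)=B(a,s_1^{-1}l_2s_1)$. By (1), condition (B2) is then multiplicativity in $l$. Similarly (B3) is multiplicativity in $a$. A bicharacter on $K\times L$ is automatically invariant under $K$, and $X=KM$. $\square$

**Theorem 3.2** *The bicrossproduct of $X=GM$ is quasitriangular if and only if $M$ has normal complements $K_0,L_0$ in $X$, possibly equal, which centralise each other. In particular, this property does not depend on $k$ or on the complement $G$.*

**Proof** Given such complements, $(K_0,L_0,1)$ is admissible.

Conversely, let $(K,L,B)$ be admissible. The group $A$ is normalised by $M$ and centralised by $L$, so it is normal in $X$. The same holds for $A'$. Hence
$$K_0=\{a\in K: B(a,A')=1\},\qquad L_0=\{l\in L: B(A,l)=1\}$$
are normal in $X$. The homomorphism $K\to{\rm Hom}(A',k^*)$ given by $B$ has kernel $K_0$ and restricts to an isomorphism on $A$. So $K=K_0\times A$, and $K_0$ is a complement to $M$. Likewise $L=L_0\times A'$. $\square$

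The condition says that $M\subseteq X$ underlies a cat$^1$-group, or equivalently a crossed module, in the sense of Loday [5]. We write $\mathcal R_+$ for the structure given by $(K_0,L_0,1)$. Its coefficients are $0$ and $1$, so it is of the kind classified in [6]. Thus every quasitriangular bicrossproduct admits a structure of that kind. To compare $\mathcal R_+$ with $\mathcal R$ we need the central grouplikes.

**Lemma 3.3** *We have $Z(E)=Z_G\times Z_M$. Here $Z_G\subseteq k(G)$ consists of the restrictions of those characters of $X$ which are trivial on $M$, and $Z_M$ is the intersection of $M$ with the centre of $X$. If $C_G\subseteq Z_G$ and $C_M\subseteq Z_M$ are subgroups, then $E/\!/(C_G\times C_M)$ is a bicrossproduct.*

**Proof** Let $g$ be grouplike, with $\Pi(g)=s$. Then $(\Pi\otimes{\rm id})\Delta g=s\otimes g$, so $g=sf$ for some $f\in k(G)$, which vanishes nowhere. The element $sf$ is grouplike exactly when $f$ is a character and $s\triangleleft u=s$ for all $u$. It is moreover central exactly when $s\triangleright u=u$ for all $u$, $s$ is central in $M$, and $f$ is $M$-invariant. An $M$-invariant character of $G$ extends to $X$ by $us\mapsto f(u)$, and every character of $X$ trivial on $M$ arises in this way. This proves the first claim.

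If $G_0\subseteq G$ is the common kernel of $C_G$, then the stated quotient is the bicrossproduct of $G_0M/C_M$. $\square$

By a *central bicharacter* we mean an element
$$\Theta=\frac1{|U|}\sum_{u\in U,\ w\in W}\langle u,w\rangle\,u\otimes w,$$
where $U,W\subseteq Z(E)$ are subgroups paired by a nondegenerate bicharacter. Its inverse is obtained by inverting the pairing. Multiplication by $\Theta$ takes quasitriangular structures to quasitriangular structures; this is an instance of the gauging in [12].

**Proposition 3.4** *If $(K,L,B)$ is admissible and $X=KL$, then $\mathcal R=\Theta\mathcal R_+$ for a central bicharacter $\Theta$.*

**Proof** The abelian group $A$ commutes with $K_0$ and $L$, so it is central in $X$. The same holds for $A'$.

Since $X=KL$, conjugation by $X$ acts on $K$ and on $L$ by inner automorphisms. So $B|_{K_0\times L_0}$ is invariant in each variable separately. As $X=K_0\rtimes M=L_0\rtimes M$, it extends to a bicharacter $b$ on $X\times X$ which is trivial on $M$ in each variable.

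For $a_0\in K_0$, $l_0\in L_0$, $\alpha\in A$ and $\beta\in A'$ we have $B(a_0\alpha,l_0\beta)=b(a_0,l_0)B(\alpha,\beta)$. Theorem 2.2 now gives
$$\mathcal R=\Big(\frac1{|A|}\sum_{\alpha,\beta}B(\alpha,\beta)\,\beta\otimes\alpha^{-1}\Big)\Big(\sum_{x,z\in G}b(x,z)\,\delta_x\otimes\delta_z\Big)\mathcal R_+ .$$
The first factor is a central bicharacter whose groups lie in $Z_M$. By orthogonality of characters, the second is one whose groups lie in $Z_G$. Its groups consist of the characters $b(\cdot,z)$ and $b(x,\cdot)$, paired by $b(x,z)^{-1}$. Their product is therefore a central bicharacter. $\square$

## 4 Bicrossproducts which are quantum doubles

Let $(K,L,B)$ be admissible. We define two normal subgroups of $G$ by
$$N_1=\{n\in G\cap K: B(n,G\cap L)=1\},\qquad N_2=\{n\in G\cap L: B(G\cap K,n)=1\}.$$
For $a\in K$ and $l\in L$ let
$$\mathcal F_a=\{f\in k(G): f(nu)=B(a,n)f(u)\ \text{ for all } n\in N_2,\ u\in G\},$$
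$$\mathcal F'_l=\{f\in k(G): f(nu)=B(n,l)f(u)\ \text{ for all } n\in N_1,\ u\in G\}.$$
Each of these spaces contains a function which vanishes nowhere. The space $\mathcal F_a$ depends on $a=xt^{-1}$ only through $t$, and $t$ ranges over $M\cap KG$. Similarly $\mathcal F'_l$ depends on $l=zs$ only through $s\in M\cap LG$.

**Proposition 4.1** *The second and first legs of $\mathcal R$ are*
$$H(K,L,B)=\bigoplus_{t\in M\cap KG}\mathcal F_a\,t,\qquad H'=\bigoplus_{s\in M\cap LG}s\,\mathcal F'_l .$$
*They have dimension $[KG:N_2]$. If $B=1$, then $H(K,L,B)$ is the bicrossproduct of the factorisation $KG/N_2=(G/N_2)(M\cap KG)$.*

**Proof** The second leg is spanned by the coefficients in $\mathcal R$ of the basis elements of the first tensor factor. Fix $a=xt^{-1}\in K$ and $l=zs\in L$. For $u\in G\cap K$ and $\beta\in A'$, the coefficient of $s\beta\,\delta_{ux}$ is
$$|A|^{-1}\sum_{\alpha\in A}\ \sum_{v\in G\cap L}B(ua\alpha,\,vl\beta)\ \delta_{vz}\,\alpha^{-1}t .$$
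Up to a nonzero scalar, this is
$$\sum_{\alpha,v}B(u,v)\,B(\alpha,\beta)\,B(a\alpha,v)\,B(\alpha,l)\ \delta_{vz}\,\alpha^{-1}t .$$
As $\beta$ varies, the characters $B(\cdot,\beta)$ span all functions on $A$. As $u$ varies, the characters $B(u,\cdot)$ span all functions on $(G\cap L)/N_2$. So these coefficients have the same span as the elements
$$\sum_{n\in N_2}B(a\alpha,n)\,\delta_{nvz}\,\alpha^{-1}t\qquad(\alpha\in A,\ v\in G\cap L).$$
As $a$ and $l$ vary, $z$ runs over all of $G$, and we obtain the stated space. Its dimension is $|M\cap KG|\,[G:N_2]=[KG:N_2]$. The first leg is computed in the same way.

Finally, $N_2$ is normalised by $G$ and centralised by $K$, so it is normal in $KG$. If $B=1$ then every $\mathcal F_a$ is $k(G/N_2)$, and the last claim follows. $\square$

**Theorem 4.2** *Let $H$ be any finite-dimensional Hopf algebra. Then $D(H)$ is isomorphic to the bicrossproduct of $X=GM$ if and only if $H\cong H(K,L,B)$ for an admissible triple satisfying the following three conditions.*

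- *(a) $X=KLG$.*
- *(b) $[KG:N_2]^2=|X|$.*
- *(c) For each $n\ne e$ in $N_1\cap N_2$ there are $a\in K$ and $l\in L$ with $al^{-1}\in G$ and $B(a,n)B(n,l)\ne1$.*

**Proof** By Radford's results, $E\cong D(H)$ exactly when $E$ has a quasitriangular structure with second leg isomorphic to $H$, whose legs satisfy $HH'=E$ and $(\dim H)^2=\dim E$. By Theorem 2.2 and Proposition 4.1, the dimension condition is (b). It remains to show that $HH'=E$ is equivalent to (a) and (c).

The algebra $E=\bigoplus_m k(G)m$ is graded by $M$, and $HH'=\sum\mathcal F_a\,ts\,\mathcal F'_l$ is a graded subalgebra. Each of its nonzero components contains an invertible element. So $HH'=E$ exactly when all of its components are nonzero and the component of degree $e$ is $k(G)$.

The degrees which occur form the set $(M\cap KG)(M\cap LG)$. Since
$$KLG=G\,(M\cap KG)(M\cap LG),$$
all degrees occur if and only if (a) holds.

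The component of degree $e$ is the sum of the spaces $\mathcal F_a\mathcal F'_l$ with $ts=e$, that is, with $al^{-1}\in G$. It is a unital subalgebra of $k(G)$, so it equals $k(G)$ exactly when it separates points. The summand $\mathcal F_e\mathcal F'_e$ separates the cosets of $N_1\cap N_2$. For $n\in N_1\cap N_2$, every $f\in\mathcal F_a\mathcal F'_l$ obeys
$$f(nu)=B(a,n)B(n,l)f(u),$$
and some such $f$ vanishes nowhere. Hence points within a coset are separated if and only if (c) holds. $\square$

**Example 4.3** *Let $\Gamma=G_1G_2$ be a factorisation, and let $\langle\ ,\ \rangle$ be a nondegenerate bicharacter on $A\times A'$. Let $\phi_1:G_1\to A$ and $\phi_2:G_2\to A'$ be homomorphisms with $\langle\phi_1(G_1),\phi_2(G_2)\rangle=1$. These data give a bicrossproduct which is the double of a Hopf algebra of dimension $|\Gamma||A|$.*

**Proof** Put $K=\Gamma\times A$, $L=\Gamma\times A'$ and $X=K\times L$. Let $M$ consist of the elements whose two $\Gamma$-coordinates agree. Let $G$ be the product of the graph of $\phi_1$ in $K$ and the graph of $\phi_2$ in $L$. Then $G\cap M=\{e\}$ and $|G||M|=|X|$, so $X=GM$.

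The bicharacter $B((g,\alpha),(g',\beta))=\langle\alpha,\beta\rangle$ gives an admissible triple. The groups $N_1,N_2$ are the two graphs, and $KG=K\times N_2$. So (a) and (b) hold, and (c) is vacuous. $\square$

For $A=A'=\{e\}$, Proposition 4.1 identifies $H(K,L,B)$ with the bicrossproduct of $\Gamma=G_1G_2$. We recover the theorem of [2]: its double is $k\Gamma\,\triangleright\!\!\blacktriangleleft\,k(G_1\times G_2)$. Here $\Gamma$ acts on $G_1\times G_2\cong X/M\cong\Gamma$ by conjugation.

## 5 Recovering $H$ from $D(H)$

We now ask whether $H$ must be a bicrossproduct when $D(H)$ is one. For a Hopf subalgebra $H\subseteq E$ and a subgroup $W\subseteq Z(E)$, let $HW$ denote the Hopf subalgebra which they generate. As usual, $\pi$ denotes a set of primes and $\pi'$ its complement.

**Lemma 5.1** *(i) We have $HW=\bigoplus wH$, summed over the cosets of $W\cap H$ in $W$. Also $Z(HW)=Z(H)W$.*

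*(ii) Suppose that $W$ is a $\pi$-group whose $k^*$-valued characters separate points, and that $Z(H^*)$ is a $\pi'$-group. If $HW$ is a bicrossproduct, then so is $H$.*

**Proof** (i) Each $wH$ is a subcoalgebra. If the subcoalgebra $H\cap w^{-1}H$ is nonzero, it contains an element $c$ with $\epsilon(c)=1$. Then $w=\sum wc_{(1)}Sc_{(2)}\in H$. So distinct summands meet in zero. Subcoalgebras with this property have a direct sum, since a simple subcoalgebra of a sum lies in one of the summands. For the same reason each grouplike lies in a single summand, which gives the second claim.

(ii) Each character $\lambda$ of $W/(W\cap H)$ defines a central grouplike $\tilde\lambda$ of $(HW)^*$ by $\tilde\lambda(wh)=\lambda(w)\epsilon(h)$. These characters separate points. So the elements $\tilde\lambda-1$ generate the kernel of the restriction map $(HW)^*\to H^*$.

Let $C$ be the $\pi$-part of $Z((HW)^*)$. It contains every $\tilde\lambda$, and it restricts trivially to $H$ by the hypothesis on $Z(H^*)$. Therefore $H^*\cong(HW)^*/\!/C$. Now $(HW)^*$ is a bicrossproduct, and $C$ is the product of the $\pi$-parts of the two factors in Lemma 3.3. By that lemma $H^*$ is a bicrossproduct, and hence so is $H$. $\square$

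**Theorem 5.2** *Suppose that $D(H)$ is a bicrossproduct.*

*(i) $H/\!/Z(H)$ is a bicrossproduct.*

*(ii) If $Z(H)$ and $Z(H^*)$ have coprime orders, then $H$ is a bicrossproduct.*

*In particular, if $H$ or $H^*$ has no nontrivial central grouplike, then $D(H)$ is a bicrossproduct if and only if $H$ is.*

**Proof** Identify $D(H)$ with $E$, and let $(K,L,B)$ be the triple of its canonical structure $\mathcal R$. In a double, $H\cap H'=k$. By Proposition 4.1 this intersection contains the functions on $G/N_1N_2$. So $G=N_1N_2\subseteq KL$, and Theorem 4.2(a) gives $X=KL$.

By Proposition 3.4, $\mathcal R_+=\Theta\mathcal R$ for a central bicharacter $\Theta$, with groups $U,W$ say. By Proposition 4.1 the second leg $H_+$ of $\mathcal R_+$ is a bicrossproduct. So is its first leg, being isomorphic to $H_+^{*\rm op}$.

We note also that
$$Z(H)=H\cap Z(E),\qquad Z(H')=H'\cap Z(E).\tag{6}$$
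Indeed, if $g$ is grouplike then $g\otimes g$ commutes with $\mathcal R$. If $g$ centralises one leg it therefore centralises the other, and $E=HH'$.

(i) Write $Z=Z(E)$ and let $\varpi:E\to E/\!/Z$ be the quotient map. Since $({\rm id}\otimes\varpi)\Theta=1\otimes1$, we have $({\rm id}\otimes\varpi)\mathcal R=({\rm id}\otimes\varpi)\mathcal R_+$. Hence $\varpi(H)=\varpi(H_+)$.

By the Nichols–Zoeller theorem [11], $E$ is a free module over each of its Hopf subalgebras, and in particular over $HZ$. So $\varpi(H)\cong HZ/\!/Z$. By Lemma 5.1(i) and (6), this is $H/\!/Z(H)$. In the same way, $\varpi(H_+)\cong H_+/\!/(H_+\cap Z)$.

By Proposition 4.1, an element $fs$ of $Z=Z_G\times Z_M$ lies in $H_+$ exactly when both $f$ and $s$ do. So Lemma 3.3, applied to $H_+$, shows that $\varpi(H_+)$ is a bicrossproduct.

(ii) Let $\pi$ be the set of primes dividing $|Z(H)|$. Decomposing $U$ and $W$ into their $\pi$-parts and $\pi'$-parts gives $\Theta=\Theta_\pi\Theta_{\pi'}$. Put $\mathcal R_1=\Theta_\pi\mathcal R$, and call its first and second legs $H_1'$ and $H_1$.

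Write $\mathcal R=\sum_ih_i'\otimes h_i$ using bases of the two legs. Write $\Theta_\pi=\sum_{u\in U_\pi}u\otimes e_u$, where the $e_u$ form a basis of $kW_\pi$. As $Z(H')\cong Z(H^*)$ is a $\pi'$-group, $U_\pi\cap H'$ is trivial. By Lemma 5.1(i), the elements $uh_i'$ are linearly independent. So $H_1$ is spanned by the $e_uh_i$, that is, $H_1=HW_\pi$.

It follows that $Z(H_1)=Z(H)W_\pi$ is a $\pi$-group, so $W_{\pi'}\cap H_1$ is trivial. The same argument, with the tensor factors exchanged, shows that the first leg of $\mathcal R_+=\Theta_{\pi'}\mathcal R_1$ is $H_1'U_{\pi'}$. This is a bicrossproduct, and $Z((H_1')^*)\cong Z(H_1)$ is a $\pi$-group.

Lemma 5.1(ii), applied with $\pi'$ in place of $\pi$, shows that $H_1'$ is a bicrossproduct. Hence so is $H_1=HW_\pi$. A second application of Lemma 5.1(ii) shows that $H$ is a bicrossproduct.

The final assertion follows from (ii) and the theorem of [2]. $\square$

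The coprimality condition fails in the mildest way when both groups have the same prime order. Already in that case the converse is false.

**Theorem 5.3** *Let $p$ be a prime and let $k$ contain a primitive $p^2$-th root of unity. There is a Hopf algebra $H$ with $Z(H)\cong Z(H^*)\cong\mathbb Z_p$ such that $D(H)$ is a bicrossproduct, but $D(H)$ is not isomorphic to the double of any bicrossproduct. In particular, $H$ is not a bicrossproduct.*

**Proof** *The construction.* We need a nonabelian simple group with a factorisation $\Sigma=JJ'$, together with a surjection $\phi:J\to\mathbb Z_p$ which kills every abelian normal subgroup of $J$.

Choose a prime $q\equiv1 \pmod p$. Let $J$ be the direct product of two copies of the nonabelian group of order $pq$, and let $\phi$ be the quotient map of the first copy. In the regular action of $J$, an element of order $r$ has $p^2q^2/r$ cycles of length $r$. Since $r$ divides $pq$, the number of cycles is a multiple of $r$, so the permutation is even. We can therefore take for $\Sigma$ the alternating group on the set $J$, and for $J'$ a point stabiliser.

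Apply Example 4.3 with
$$\Gamma=\Sigma\times\Sigma,\qquad G_1=J\times J',\qquad G_2=J'\times J,\qquad A\cong A'\cong\mathbb Z_{p^2}.$$
Let $\phi_1,\phi_2$ be given by $\phi$ on the factors $J$, with images the subgroups $A^p,A'^p$ of order $p$. These subgroups pair trivially. We obtain a bicrossproduct $E\cong D(H)$, where $H=H(K,L,B)$.

Put $V=A\times A'\subseteq M$. As $\Gamma$ is perfect with trivial centre, Lemma 3.3 gives $Z(E)=V$. We have $V\cap KG=A$. By Proposition 4.1, an element $\alpha\in A$ lies in $H$ exactly when $B(\alpha,N_2)=1$, that is, when $\alpha\in A^p$. So $Z(H)=A^p$ by (6). In the same way $Z(H^*)\cong Z(H')=A'^p$.

*Characters of $E$.* For any bicrossproduct, the algebra maps to $k$ are the maps $s\delta_y\mapsto\gamma(s)\delta_{y,u}$, where $\gamma$ is a character of $M$ and $u\in G$ is fixed by $M$. Under convolution they form a group. It is the product of the subgroup of those with $u=e$ and the subgroup of those with $\gamma=1$, and these two subgroups meet trivially.

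For such a map $\chi$, put ${\rm ad}_\chi(h)=\sum\chi(h_{(1)})\,h_{(2)}\,\chi^{-1}(h_{(3)})$. The formula for the coproduct gives
$${\rm ad}_\gamma(s\delta_y)=\frac{\gamma(s)}{\gamma(s\triangleleft y)}\,s\delta_y,\qquad {\rm ad}_u(s\delta_y)=(s\triangleleft u)\,\delta_{u^{-1}yu}.\tag{7}$$

In our case $M$ acts on $G\cong X/M\cong\Gamma$ by conjugation, so it fixes only $e$. The group of algebra maps is therefore $\widehat M=\widehat V\cong\mathbb Z_{p^2}\times\mathbb Z_{p^2}$.

Extend $\gamma\in\widehat V$ to $X$ by the projection $X\to V$, and let $f_\gamma\in k(G)$ be its restriction to $G$. Then $\gamma(s)/\gamma(s\triangleleft y)=\gamma(s\triangleright y)/\gamma(y)$. By (7), ${\rm ad}_\gamma$ is conjugation by the grouplike element $f_\gamma$.

The image of $G$ in $V$ is $V^p$. So if $\gamma$ has order $p^2$, then $f_\gamma\ne1$. Since $Z(E)=V$ meets $k(G)$ trivially, $f_\gamma$ is then not central.

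*$E$ is not the double of a bicrossproduct.* Suppose that it is. By [2], or by Example 4.3, we then have a second description
$$E\cong kX_0\,\triangleright\!\!\blacktriangleleft\,k(Y_0),$$
in which the $X_0$-set $Y_0$ is $X_0$ under conjugation. Let $\Lambda\subseteq Y_0$ be the group of fixed points. It is identified with a direct factor of $\widehat V$.

If $\Lambda$ were trivial, $X_0$ would have trivial centre. Lemma 3.3 would give $V=Z(E)\subseteq k(Y_0)$. Every algebra map $E\to k$ would restrict to the counit on $k(Y_0)$, and so would be trivial on $V$. This is false. Hence $\Lambda$ is a nontrivial direct factor of $\mathbb Z_{p^2}\times\mathbb Z_{p^2}$, and it contains an element $u$ of order $p^2$. Let $\gamma\in\widehat V$ be the same algebra map in the first description.

We claim that $f_\gamma\in k(Y_0)$. The composite $k(G)\subseteq E\to kX_0$ induces an embedding of $k(G_0)$ in $kX_0$ for some subgroup $G_0\subseteq G$. This subgroup is abelian, since $kX_0$ is cocommutative. The left and the right coinvariants of the composite both equal $k(G)\cap k(Y_0)$. So the left and right cosets of $G_0$ coincide, and $G_0$ is normal. By the choice of $\phi$, the character $f_\gamma$ is trivial on $G_0$. It is therefore coinvariant, which proves the claim.

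Consequently, conjugation by $f_\gamma$ is diagonal in the standard basis of $kX_0\,\triangleright\!\!\blacktriangleleft\,k(Y_0)$. But this conjugation equals ${\rm ad}_u$, which by (7) permutes that basis. It must therefore be the identity. So $f_\gamma$ is central, a contradiction. $\square$

For $p=3$ one may instead take $\Sigma$ to be the alternating group of degree $5$, with $J$ the alternating group of degree $4$ and $J'=\mathbb Z_5$. This gives a counterexample $H$ of dimension $9\cdot60^2=32400$. We do not know the least possible dimension.

## References

[1] D. Arreola and S. Gelaki. On the Drinfeld double of a finite group scheme and its representation category. arXiv:2603.29639.

[2] E. Beggs and S. Majid. Quasitriangular and differential structures on bicrossproduct Hopf algebras. *J. Algebra* 219 (1999), 682–727.

[3] S. Burciu. Normal Hopf subalgebras of semisimple Drinfeld doubles. arXiv:1005.2892.

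[4] A. Davydov. Quasitriangular structures on cocommutative Hopf algebras. Preprint, 1997.

[5] J.-L. Loday. Spaces with finitely many non-trivial homotopy groups. *J. Pure Appl. Algebra* 24 (1982), 179–202.

[6] J.-H. Lu, M. Yan and Y.-C. Zhu. Quasi-triangular structures on Hopf algebras with positive bases. arXiv:math/9911092.

[7] S. Majid. *Foundations of Quantum Group Theory.* Cambridge University Press, 1995.

[8] A. Masuoka. Hopf algebra extensions and cohomology. In *New Directions in Hopf Algebras*, MSRI Publ. 43, 2002.

[9] D. Naidu, D. Nikshych and S. Witherspoon. Fusion subcategories of representation categories of twisted quantum doubles of finite groups. arXiv:0810.0032.

[10] S. Natale. On quasitriangular structures in Hopf algebras arising from exact group factorizations. arXiv:1009.4659.

[11] W. D. Nichols and M. B. Zoeller. A Hopf algebra freeness theorem. *Amer. J. Math.* 111 (1989), 381–385.

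[12] D. Nikshych. Classifying braidings on fusion categories. arXiv:1801.06125.

[13] D. E. Radford. Minimal quasitriangular Hopf algebras. *J. Algebra* 157 (1993), 285–315.

[14] J. Yu and X. Zhen. Coquasitriangular structures on Hopf algebras constructed via abelian extensions. arXiv:2511.11254.

[15] K. Zhou and G. Liu. On the quasitriangular structures of abelian extensions of $\mathbb Z_2$. arXiv:2007.09876.
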